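\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
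\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Stably Free Modules Do Not Detect Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatwadekar asked whether, over a noetherian ring of dimension $d$ whose stably free modules of rank $d$ are free, every projective module of rank $d$ with trivial determinant is cancellative. He proved this for $d=2$. We show that the answer is negative for every $d\geqslant 3$. There are smooth affine counterexamples over every perfect field whose $p$-cohomological dimension is at least $2$ for some prime $p\leqslant d$; in characteristic different from $2$, this condition on the field is also necessary. Over $\ell$-adic fields and for odd $d$, we count the modules in a stable isomorphism class of our examples exactly.
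\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All rings in this article are commutative and noetherian, and all modules are finitely generated. A projective module $P$ over a ring $A$ is \emph{cancellative} if every module stably isomorphic to $P$ is isomorphic to $P$. For $P=A^n$, this says that stably free modules of rank $n$ are free. By a theorem of Bass \cite{Bass}, $P$ is cancellative once its rank exceeds $d=\dim A$. The tangent bundle of the real $2$-sphere shows that this can fail in rank $d$.

The known improvements of Bass's theorem follow a pattern: the free module is treated first, and the other projective modules then turn out to be cancellative under much the same hypotheses. In rank $d$, this happened for affine algebras over $C_1$-fields in which $d!$ is invertible (Suslin \cite{Sus82}, then Bhatwadekar \cite{Bha03}), for finitely generated rings (Vaserstein, then Mohan Kumar--Murthy--Roy \cite{MMR}), and for smooth real affine varieties whose real locus has no compact component (see \cite{DTZ}, then \cite{BFL}). It happened again in rank $d-1$ over algebraically closed fields (Fasel--Rao--Swan \cite{FRS}, then Fasel \cite{Fas25}).

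Any general principle behind this pattern must involve the determinant, since Bhatwadekar found a smooth real affine surface on which $A^2$ is cancellative and $K_A\oplus A$ is not, $K_A$ being the canonical module. He also proved that, over any ring of dimension $2$, cancellation for $A^2$ implies cancellation for all projective modules of rank $2$ with trivial determinant \cite[Example 3.11 and Proposition 3.7]{Bha01}. This led him to the following question.

\begin{question*}[Bhatwadekar]
Let $A$ be a ring of dimension $d$ such that $A^d$ is cancellative. Is every projective $A$-module of rank $d$ with trivial determinant cancellative?
\end{question*}

Keshari records the question as open for $d\geqslant 3$ \cite[Question 1.4]{Kes}. He obtains the conclusion under the stronger assumption that $R^d$ is cancellative for \emph{every} finite extension $R$ of $A$ \cite[Theorem 1.3]{Kes}. To our knowledge, the question itself has remained open for each $d\geqslant 3$.

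\vspace{3mm}

We answer it in all of these dimensions. Our varieties are complements $X=\Spec A$ of hypersurfaces $Y\subset\bP^d$, and our modules are sums of line bundles $P=\cO(n_1)\oplus\cdots\oplus\cO(n_d)$. A scalar $a\in k^\times$ gives a module $Q_a$ stably isomorphic to $P$. The obstruction to an isomorphism $Q_a\cong P$ is the class of $a$ in a quotient of $k^\times$, taken modulo the image of $\rK_1(A)$ under a homomorphism which depends on the Chern classes of $P$. This homomorphism is due to James--Thomas \cite{JT} in topology and to Du \cite{Du} for smooth affine varieties. The part of $\rK_1(A)$ coming from $\bP^d$ contributes the $\nu(P)$-th powers, where
\[
\nu(P)=\gcd\{(j+n_1)\cdots(j+n_d): j\in\bZ\}
\]
is the fixed divisor of the Chern polynomial of $P$. For the free module $\nu=1$, whereas $\nu=6$ for $\cO(-1)\oplus\cO\oplus\cO(1)$. The main difficulty is to choose $Y$ so that the rest of $\rK_1(A)$ does not destroy the obstruction. For fields which are not formally real, we do this with a Galois extension whose small subgroups are under control. For formally real fields, we use a hypersurface without primitive algebraic cycles.

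Our main result is the following (see Theorem \ref{main}).

\begin{theorem*}
Let $d\geqslant 3$, and let $k$ be a perfect field with $\cd_p(k)\geqslant 2$ for some prime $p\leqslant d$. Then there is a smooth affine $k$-algebra $A$ of dimension $d$ such that
\begin{enumerate}[label=\emph{(\arabic*)}]
\item every stably free $A$-module of rank $d$ is free;
\item some projective $A$-module of rank $d$ with trivial determinant is not cancellative.
\end{enumerate}
\end{theorem*}

This applies to $\bR$, to number fields, to $\ell$-adic fields and to $\bC(s,t)$. Combined with the known positive results, it shows that, for smooth algebras over a given field, the hypothesis in Bhatwadekar's question suffices only when it is superfluous (see Theorem \ref{dichotomy}).

\begin{theorem*}
Let $d\geqslant 3$, and let $k$ be a perfect field of characteristic different from $2$. Bhatwadekar's question has a positive answer for all smooth affine $k$-algebras of dimension $d$ if and only if $\cd_p(k)\leqslant 1$ for every prime $p\leqslant d$. In that case its conclusion holds without any assumption on $A^d$.
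\end{theorem*}

The failure of cancellation can be large. Over a number field, the stable isomorphism class of our module contains infinitely many isomorphism classes (Corollary \ref{numberfields}). Over local fields we have an exact count (see Theorem \ref{count}).

\begin{theorem*}
Let $k$ be a finite extension of $\bQ_\ell$ and let $d\geqslant 3$ be odd. There is a hypersurface complement in $\bP^d_k$ on which each $P=\bigoplus_{i=1}^d\cO(n_i)$ is stably isomorphic to exactly $\nu(P)$ modules, up to isomorphism. This number is $1$ for the free module and $d!$ for $\bigoplus_{|i|\leqslant (d-1)/2}\cO(i)$.
\end{theorem*}

\vspace{3mm}

In \S\ref{tools} we fix notation and compute the group in which our obstruction lies. In \S\ref{free} we prove that the free module of rank $d$ is cancellative on every hypersurface complement. The modules $Q_a$ and the obstruction are constructed in \S\ref{chern}. We show that the obstruction is non-zero in \S\ref{norms} and \S\ref{real}, and assemble the results in \S\ref{final}.

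\section{Tools from motivic cohomology}\label{tools}

Throughout, $d\geqslant 3$ and $k$ is a perfect field. We identify projective modules with vector bundles on affine schemes.

We write $\rH^{p,q}$ for integral motivic cohomology of simplicial Nisnevich sheaves on smooth $k$-schemes, and of pairs of such sheaves \cite{MV,MVW,Voe}. For a smooth scheme $X$ we have $\rH^{2r,r}(X)=\CH^r(X)$ and $\rH^{2r-1,r}(X)=\CH^r(X,1)$. A unit $a$ defines a class $\{a\}\in\rH^{1,1}(X)$.

Let $E$ be a vector bundle of rank $n$ on $X$, and let $E^0$ be the complement of its zero section. There is a Thom class in $\rH^{2n,n}(E,E^0)$, natural for pull-backs of bundles. Its pull-back along a section is a class supported on the zero locus, which refines $c_n(E)$. For a transversal section it is the fundamental class of the zero locus.

For a finite extension $L/k$, the finite correspondence from $\Spec k$ to $\Spec L$ gives a transfer $\rH^{*,*}(\mathcal X_L)\to\rH^{*,*}(\mathcal X)$, natural in the sheaf $\mathcal X$. On smooth schemes it is the proper push-forward. We say that a class \emph{comes from $L$} if it lies in the image of the transfer. Such classes are preserved by pull-backs, and they form an ideal by the projection formula.

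Let $X=\Spec A$ be smooth and affine. Let $C$ be the nodal curve obtained from $\bA^1$ by identifying $0$ and $1$, and let $T$ be the push-out, in Nisnevich sheaves, of
\[
X\longleftarrow X\times\{0,1\}\longrightarrow X\times\bA^1 .
\]
Then $T$ is the product of $X$ with a sheaf which is $\bA^1$-weakly equivalent to the simplicial circle. Hence
\begin{equation}\label{split}
\rH^{2r,r}(T)=\rH^{2r,r}(X)\oplus\varepsilon\,\rH^{2r-1,r}(X),\qquad \varepsilon^2=0,
\end{equation}
where $\varepsilon\in\rH^{1,0}$ is the class of the circle. The second summand is
\[
\rH^{2r,r}(T,X)=\rH^{2r,r}(X\times\bA^1,X\times\{0,1\}).
\]
The decomposition \eqref{split} is compatible with transfers.

The sheaf $T$ maps to the sheaf represented by $X\times C$. So a morphism $\varphi$ from $X\times C$ to a smooth scheme $W$ induces $\varphi^*:\CH^r(W)\to\rH^{2r,r}(T)$. Likewise, a vector bundle $V$ of rank $n$ on $X\times C$ gives a map $T\to\mathrm{BGL}_n$, and therefore has Chern classes $c_r(V)\in\rH^{2r,r}(T)$. These satisfy $c_r(\varphi^*U)=\varphi^*c_r(U)$ for bundles $U$ on $W$. As $X\times C$ is affine, every bundle on it is pulled back from a Grassmannian. In particular, the Whitney sum formula holds, and $c_1$ is additive on tensor products of line bundles.

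\begin{prop}\label{top}
Let $X$ be the complement of a hypersurface $Y\subset\bP^d_k$, and put $h=c_1(\cO(1))$. Let $N_Y\subset k^\times$ be the subgroup generated by the norms from the residue fields of the closed points of $Y$. Then $a\mapsto\{a\}h^d$ induces an isomorphism
\[
k^\times/N_Y\xrightarrow{\ \cong\ }\rH^{2d+1,d+1}(X).
\]
The classes which come from a finite extension $L$ correspond to the image of $N_{L/k}(L^\times)$.
\end{prop}

\begin{proof}
Bloch's localization sequence \cite{Blo} reads
\[
\CH^d(Y,1)\to\CH^{d+1}(\bP^d,1)\to\CH^{d+1}(X,1)\to\CH^d(Y)=0.
\]
By the projective bundle formula, the second group is $k^\times\cdot h^d$. The first group consists of classes of zero-cycles, so it is generated by the images of the groups $\CH^1(y,1)=\kappa(y)^\times$ for closed points $y\in Y$. These map to $k^\times$ by the norm. The last assertion follows from the first, applied over $L$, and the projection formula.
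\end{proof}

\section{\texorpdfstring{$\bA^1$}{A1}-homotopy study of stably free modules}\label{free}

In this section $k$ is infinite. We use the Milnor--Witt sheaves $\KMW_n$, whose cohomology on a smooth scheme, with or without supports, is computed by the Rost--Schmid complex \cite[Chapters 3 and 5]{Mor}.

Put $S=\bA^{d+1}\setminus 0$, with coordinates $t_0,\dots,t_d$. The localization sequence gives an isomorphism
\[
\partial:\rH^d(S;\KMW_{d+1})\xrightarrow{\ \cong\ }\rH^{d+1}_{0}(\bA^{d+1};\KMW_{d+1})\cong\mathrm{GW}(k).
\]
Let $\theta\in\rH^d_0(\bA^d;\KMW_d)$ be the generator determined by the coordinates. The closed subset $\{t_1=\cdots=t_d=0\}$ of $S$ is contained in the open subset $\{t_0\neq 0\}$. By excision, the product $[t_0]\cdot(t_1,\dots,t_d)^*\theta$ is a class on $S$ supported in this closed subset. Let $\omega\in\rH^d(S;\KMW_{d+1})$ be its image. Then $\partial\omega$ is a unit, so $\omega$ generates $\rH^d(S;\KMW_{d+1})$ over $\mathrm{GW}(k)$.

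Let $X=\Spec A$ be smooth of dimension $d$. A unimodular vector $v\in A^{d+1}$ is a morphism $X\to S$, and we set
\[
\cl(v)=v^*\omega\in\rH^d(X;\KMW_{d+1}).
\]
Write $e_0=(1,0,\dots,0)$; clearly $\cl(e_0)=0$. The next lemma is a form of results of van der Kallen \cite{vdK}, Fasel \cite{Fas11} and Morel \cite{Mor}.

\begin{lemma}\label{rows}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item If $\cl(v)=\cl(w)$, then $A^{d+1}/Av\cong A^{d+1}/Aw$.
\item The map $\mathrm{SL}_{d+1}(A)\to\rH^d(X;\KMW_{d+1})$, $g\mapsto\cl(ge_0)$, is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $S$ is $\bA^1$-$(d-1)$-connected with $\pi_d^{\bA^1}S=\KMW_{d+1}$ \cite[Chapter 6]{Mor}. Since $X$ has Nisnevich cohomological dimension at most $d$, the Postnikov tower shows that the $\bA^1$-homotopy class of a map $X\to S$ is determined by the pull-back of the fundamental class of $S$. The fundamental class is a $\mathrm{GW}(k)$-multiple of $\omega$, so $v$ and $w$ are $\bA^1$-homotopic. The two modules are the pull-backs of one bundle on $S$ along $v$ and $w$. They are isomorphic because rank $d$ bundles on a smooth affine scheme are classified by $[X,\mathrm{BGL}_d]_{\bA^1}$ \cite[Theorem 5.2.3]{AHW}.

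(2) A matrix $g\in\mathrm{SL}_{d+1}(A)$ is an automorphism of $X\times\bA^{d+1}$ over $X$, and it acts on the exact sequence
\[
\rH^d(X;\KMW_{d+1})\to\rH^d(X\times S;\KMW_{d+1})\to\rH^{d+1}_{X\times 0}(X\times\bA^{d+1};\KMW_{d+1})\cong\rH^0(X;\KMW_0).
\]
On the last group it acts by $\langle\det g\rangle=1$. So $g^*\omega-\omega$ is pulled back from a class $\gamma$ on $X$. Restricting to the graph of $v$ gives $\cl(gv)=\cl(v)+\gamma$. Taking $v=e_0$ shows that $\gamma=\cl(ge_0)$, and the claim follows.
\end{proof}

\begin{theorem}\label{freecancel}
Let $X=\Spec A$ be the complement of any hypersurface in $\bP^d_k$. Then every stably free $A$-module of rank $d$ is free.
\end{theorem}

\begin{proof}
By Bass's theorem, such a module has the form $A^{d+1}/Av$. By Lemma \ref{rows}, it suffices to show that the classes $\cl(ge_0)$, for $g\in\mathrm{SL}_{d+1}(A)$, generate $\rH^d(X;\KMW_{d+1})$.

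Choose homogeneous coordinates $x_0,\dots,x_d$ such that $z=[1:0:\cdots:0]$ lies in $X$. The scheme $\bP^d\setminus z$ is a line bundle over $\bP^{d-1}$, so $\rH^d(\bP^d\setminus z;\KMW_{d+1})=0$. Thus every class in $\rH^d(\bP^d;\KMW_{d+1})$ is supported at $z$. Restriction from $\bP^d$ to $X$ is surjective on the last term of the Rost--Schmid complex, hence on $\rH^d$. We conclude that
\begin{equation}\label{onto}
\rK_1^{\mathrm{MW}}(k)\cong\rH^d_z(X;\KMW_{d+1})\longrightarrow\rH^d(X;\KMW_{d+1})
\end{equation}
is surjective. The group $\rK_1^{\mathrm{MW}}(k)$ is generated by the symbols $[a]$ with $a\in k^\times$ \cite[Lemma 3.6]{Mor}, and $[1]=0$.

As $X$ is affine, there are $y_j\in\Gamma(X,\cO(-1))$ with $\sum_j x_jy_j=1$. The matrix $e=(x_iy_j)$ is an idempotent of rank one, so $1+(a-1)e$ has determinant $a$. Let $a\neq 0,1$. Dividing the last $d$ rows of this matrix by $a-1$, and then rescaling its last column, we obtain an element of $\mathrm{SL}_{d+1}(A)$ with first column
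\[
v_a=(u_a,\ x_1y_0,\dots,x_dy_0),\qquad u_a=1+(a-1)x_0y_0 .
\]
The last $d$ entries vanish exactly on the disjoint union of $z$ and $Z=\{y_0=0\}$, and they are local parameters at $z$. The pull-back of $\theta$ along these entries is therefore a sum $\theta_z+\theta_Z$ of classes supported at $z$ and on $Z$. It does not depend on $a$, and $\theta_z$ generates $\rH^d_z(X;\KMW_d)\cong\mathrm{GW}(k)$ as a module. By the definition of $\omega$, the class $\cl(v_a)$ is the image of $[u_a]\theta_z+[u_a]\theta_Z$.

In the Rost--Schmid complex, $\theta_Z$ is represented by a finite sum of terms at closed points of $Z$. At these points $u_a=1$, so $[u_a]\theta_Z=0$. As $u_a(z)=a$, the class $\cl(v_a)$ is the image of $[a]\theta_z$. The elements $[a]\theta_z$ generate the source of \eqref{onto}, which completes the proof.
\end{proof}

\section{Chern class approach to stably isomorphic modules}\label{chern}

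Let $X=\Spec A$ be smooth. For a projective module $E$ and $g\in\Aut(E)$, put
\[
E_g=\{u\in E[t]: u(1)=g\,u(0)\}.
\]
By Milnor patching, this is a vector bundle on $X\times C$ whose pull-back to $X\times\bA^1$ is $E[t]$. By \eqref{split}, we can write uniquely
\[
c(E_g)=c(E)\bigl(1+\varepsilon\lambda(E,g)\bigr),\qquad \lambda=\sum_{r\geqslant 1}\lambda_r,\quad \lambda_r(E,g)\in\rH^{2r-1,r}(X).
\]
We fix the sign of $\varepsilon$ so that $c_1(\cO_a)=\varepsilon\{a\}$ for $a\in k^\times=\Aut_k(k)$.

\begin{prop}\label{lambda}
The class $\lambda(E,g)$ depends only on $[E,g]\in\rK_1(A)$, and $\lambda$ is a homomorphism on $\rK_1(A)$. For a line bundle $\Lambda$ and $a\in k^\times$,
\[
\lambda(\Lambda,a)=\{a\}\,(1+c_1(\Lambda))^{-1}.
\]
\end{prop}

\begin{proof}
The group $\rK_1(A)$ is generated by the isomorphism classes of pairs $(E,g)$, subject to additivity for direct sums and for composition \cite{Bass}. The Whitney formula gives additivity of $\lambda$ for direct sums, and $\lambda(E,1)=0$. If $\gamma(t)$ is an automorphism of $E[t]$, then $E_g\cong E_{\gamma(1)g\gamma(0)^{-1}}$. By Whitehead's lemma, $g'\oplus g'^{-1}$ is a product of unitriangular block matrices. It is therefore the value at $0$ of an automorphism of $(E\oplus E)[t]$ whose value at $1$ is the identity. Hence $E_g\oplus E_{g'}\cong E_{gg'}\oplus E_1$, which gives additivity for composition. Finally, $\Lambda_a=\Lambda\otimes\cO_a$ has total Chern class $1+c_1(\Lambda)+\varepsilon\{a\}$.
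\end{proof}

\begin{definition}
For $E$ of rank $n$, define $\Delta_E:\rK_1(A)\to\rH^{2n-1,n}(X)$ by
\[
\Delta_E(\beta)=\sum_{r=1}^{n}\lambda_r(\beta)\,c_{n-r}(E).
\]
Thus $c_n(E_g)=c_n(E)+\varepsilon\Delta_E([E,g])$.
\end{definition}

This is the homomorphism of James--Thomas \cite{JT} and Du \cite{Du}. We need it as an obstruction for all $d$ and over all perfect fields, so we prove that part of the theory directly.

Let $s_0,s_1$ be unimodular elements of $E$. The section $(1-t)s_0+ts_1$ is a map of pairs $(X\times\bA^1,X\times\{0,1\})\to(E,E^0)$. We write the pull-back of the Thom class as $\varepsilon\,\delta(s_0,s_1)$, with $\delta(s_0,s_1)\in\rH^{2n-1,n}(X)$.

\begin{prop}\label{delta}
If $g\in\Aut(E)$ satisfies $gs_0=s_1$, then $\delta(s_0,s_1)=\Delta_E([E,g])$.
\end{prop}

\begin{proof}
The element $u=(1-t)s_0+ts_1$ lies in $E_g$ and does not vanish over the node of $C$. Write $E_g$ as the pull-back of a bundle $U$ on a Grassmannian. Then $u$ gives a map of pairs $(T,X)\to(U,U^0)$. Consider the pull-back of the Thom class of $U$ along this map. Its image in $\rH^{2n,n}(T)$ is $c_n(E_g)$. By naturality of Thom classes, its image in $\rH^{2n,n}(X\times\bA^1,X\times\{0,1\})$ is $\varepsilon\,\delta(s_0,s_1)$. Comparing the $\varepsilon$-components in \eqref{split} gives the result.
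\end{proof}

Now let $X$ have dimension $d$ and a rational point $z$. Let $P$ have rank $d$, and put $E=P\oplus A$. Since $P\to P/\mathfrak m_z^2P$ is surjective, there is $\sigma\in P$ with a transversal zero at $z$. The zero scheme of $\sigma$ is then a disjoint union of the reduced point $z$ and a closed subscheme $Z$. For $a\in k^\times$, choose $f_a\in A$ with $f_a(z)=a$ and $f_a|_Z=1$; take $f_1=1$. Then $s_a=(\sigma,f_a)$ is unimodular, and we set
\begin{equation}\label{Qa}
Q_a=E/As_a .
\end{equation}
We have $Q_a\oplus A\cong P\oplus A$ and $Q_1\cong P$. For $a\neq b$, the section $(1-t)s_a+ts_b$ has exactly one zero on $X\times\bA^1$, namely
\begin{equation}\label{zero}
(z,\,a/(a-b)),
\end{equation}
and this zero is transversal.

\begin{prop}\label{obstruction}
If $Q_a\cong Q_b$, then $\{b/a\}\cdot[z]\in\Delta_E(\rK_1(A))$.
\end{prop}

\begin{proof}
We may assume $a\neq b$. Choosing complements of $As_a$ and $As_b$, we extend the isomorphism to $g\in\Aut(E)$ with $gs_a=s_b$. By Proposition \ref{delta}, it suffices to show that $\delta(s_a,s_b)=\{b/a\}\cdot[z]$.

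By transversality, $\varepsilon\,\delta(s_a,s_b)$ is the class of the point \eqref{zero}. This is the external product of $[z]$ with the class of the point $a/(a-b)$ in $\rH^{2,1}(\bA^1,\{0,1\})$. The latter class is $\varepsilon\,\delta(a,b)$, where $a$ and $b$ are viewed as sections of the trivial line bundle on $\Spec k$. Proposition \ref{delta} over $\Spec k$ gives $\delta(a,b)=\{b/a\}$.
\end{proof}

Suppose that $X$ is a hypersurface complement in $\bP^d$, so that $[z]=h^d$. For $P=\bigoplus_{i=1}^d\cO(n_i)$, put
\[
\chi_P(t)=\prod_{i=1}^d(t+n_i),\qquad \nu(P)=\gcd\{\chi_P(j):j\in\bZ\}.
\]
The $d$-th finite difference of $\chi_P$ is $d!$, so $\nu(P)$ divides $d!$. As $c(E)=\prod_i(1+n_ih)$, Proposition \ref{lambda} gives
\begin{equation}\label{linear}
\Delta_E([\cO(j),a])=\{a\}\sum_{i=0}^{d}c_i(E)\,(-jh)^{d-i}=\chi_P(-j)\,\{a\}h^d .
\end{equation}
Our counterexample will always be the bundle
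\begin{equation}\label{Pd}
P_d=\cO^{\,d-2n-1}\oplus\bigoplus_{|i|\leqslant n}\cO(i),\qquad n=\lfloor (d-1)/2\rfloor .
\end{equation}
It has rank $d$ and trivial determinant. Every value of $\chi_{P_d}$ is a multiple of a product of $2n+1$ consecutive integers. Since $d\geqslant 3$, every prime $p\leqslant d$ is at most $2n+1$, and so divides $\nu(P_d)$. For odd $d$ we have $\nu(P_d)=d!$.

\begin{remark}
In rank $2$ one has $\nu(\cO(-n)\oplus\cO(n))=1$ for all $n$. This agrees with Bhatwadekar's theorem for surfaces.
\end{remark}

For later use we quote two results of Du. They give the upper bound in Theorem \ref{count} and the positive half of Theorem \ref{dichotomy}; the counterexamples do not depend on them. Recall that $\rH^{2d+1,d+1}(X)\cong\rH^d(X;\KM_{d+1})$ when $X$ is smooth of dimension $d$.

\begin{theorem}[{\cite[\S 6]{Du}}]\label{du}
Assume $\operatorname{char}k\neq 2$. Let $X=\Spec A$ be smooth of dimension $d\geqslant 3$, and let $P$ be a projective module of rank $d$.
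\begin{enumerate}[label=\emph{(\arabic*)}]
\item If $d$ is odd, the isomorphism classes of modules stably isomorphic to $P$ are in bijection with the cokernel of $\Delta_{P\oplus A}$.
\item Suppose that $\rH^d(X;\KM_{d+1})$ is $d!$-divisible. If $d$ is odd, then $P$ is cancellative. If $d$ is even, the same holds provided that $\cd_2(k)\leqslant 2$ and $\det P$ is trivial.
\end{enumerate}
\end{theorem}

\section{Application to fields with non-surjective norms}\label{norms}

In this section $k$ is infinite and $L/k$ is a non-trivial finite Galois extension.

\begin{definition}
A finite Galois extension $M/k$ containing $L$ is \emph{deep over $L$} if every subgroup of $\Gal(M/k)$ of order at most $d+1$ acts trivially on $L$.
\end{definition}

\begin{lemma}\label{deep}
If $k$ is not formally real, or if $[L:k]$ is odd, then there is an extension which is deep over $L$.
\end{lemma}

\begin{proof}
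Let $\Gamma\supset\Gamma_L$ be the absolute Galois groups of $k$ and $L$. By the Artin--Schreier theorem, an element of finite order in $\Gamma$ has order at most $2$, and is trivial unless $k$ is formally real. Under either hypothesis, all such elements lie in $\Gamma_L$. So the compact set
\[
\{\gamma^{(d+1)!}:\gamma\in\Gamma\setminus\Gamma_L\}
\]
does not contain $1$. Choose an open normal subgroup of $\Gamma$ which is contained in $\Gamma_L$ and is disjoint from this set, and let $M$ be its fixed field. Every element of $\Gal(M/k)$ killed by $(d+1)!$ acts trivially on $L$, so $M$ is deep over $L$.
\end{proof}

Fix $M$ deep over $L$. Put $G=\Gal(M/k)$ and $m=[M:k]$, and write $\pi$ for the projection from the base change to $M$ of any $k$-scheme. Let $f(x,y)$ be the homogenized minimal polynomial of a primitive element $\alpha$ of $M/k$. Following a device of Mohan Kumar \cite{Kum}, we define forms $F_i$ of degree $m^i$ by
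\[
F_1=f(x_0,x_1),\qquad F_i=f\bigl(F_{i-1},\,x_i^{m^{i-1}}\bigr)\quad(2\leqslant i\leqslant d).
\]
Let $Y=\{F_d=0\}\subset\bP^d$, and let $X=\Spec A$ be its complement.

Let $K/k$ be a field into which $M$ does not embed. The only zero of $f$ over $K$ is $(0,0)$, and by induction the only zero of $F_d$ over $K$ is the origin. Therefore \emph{the residue field of every point of $Y$, closed or not, contains a copy of $M$.} Also $[\alpha:1:0:\cdots:0]$ lies on $Y$. It follows that
\begin{equation}\label{NY}
N_Y=N_{M/k}(M^\times)\subset N_{L/k}(L^\times).
\end{equation}

\begin{lemma}\label{K1}
The group $\rK_1(X)$ is generated by $\pi_*\rK_1(X_M)$ and the classes $[\cO(j),a]$, with $j\in\bZ$ and $a\in k^\times$.
\end{lemma}

\begin{proof}
We first show that $\pi_*:\mathrm G_0(Y_M)\to\mathrm G_0(Y)$ is surjective. Let $Z\subset Y$ be an integral closed subscheme. Its function field contains $M$, so some component $Z'$ of $Z_M$ maps birationally onto $Z$. Then $\pi_*[\cO_{Z'}]-[\cO_Z]$ is a combination of classes of subvarieties of smaller dimension. The claim follows by induction on the dimension.

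Next consider Quillen's localization sequence \cite{Qui}
\[
\rK_1(\bP^d)\to\rK_1(X)\xrightarrow{\ \partial\ }\mathrm G_0(Y)\xrightarrow{\ i_*\ }\rK_0(\bP^d).
\]
It receives a map $\pi_*$ from the corresponding sequence over $M$. Given $\beta\in\rK_1(X)$, write $\partial\beta=\pi_*\xi$. Then $\pi_*i_*\xi=0$. In the basis $\cO,\dots,\cO(d)$, the map $\pi_*:\rK_0(\bP^d_M)\to\rK_0(\bP^d)$ is multiplication by $m$, so it is injective. Thus $i_*\xi=0$, and $\xi=\partial\beta'$ for some $\beta'\in\rK_1(X_M)$. Now $\beta-\pi_*\beta'$ comes from $\rK_1(\bP^d)$, which is generated by the classes $[\cO(j),a]$ by the projective bundle theorem.
\end{proof}

Chern classes do not commute with $\pi_*$; the general formula is due to Fulton--MacPherson \cite{FM}. Deepness ensures that, in the degrees which concern us, all the terms still come from $L$. We prove this on a Weil restriction (compare \cite{Kar}).

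\begin{lemma}\label{weil}
Let $\Gr$ be a Grassmannian over $k$, and let $W=\mathrm R_{M/k}(\Gr_M)$. For $1\leqslant r\leqslant d+1$, every class in $\CH^r(W)$ comes from $L$.
\end{lemma}

\begin{proof}
We have $W_M=\prod_{\tau\in G}\Gr_M$, with $G$ acting semilinearly by permuting the factors. A function $\mu$ from $G$ to the set of Schubert cells of $\Gr$ gives a cell $C_\mu=\prod_\tau\mu(\tau)_M$ of $W_M$. Let $H\subset G$ be its stabilizer. Then $\mu$ is constant on cosets of $H$, so $|H|$ divides
\[
\codim C_\mu=\sum_{\tau\in G}\codim\mu(\tau).
\]
The $G$-orbit of $C_\mu$ descends to a locally closed subscheme of $W$ isomorphic to $C_\mu/H$. The group $H$ acts on the affine space $C_\mu$ semilinearly, permuting the coordinates. By Galois descent for vector spaces, $C_\mu/H$ is an affine space over $M^H$.

These subschemes partition $W$, and the union of those of codimension at least $i$ is closed for every $i$. By the localization sequence for Chow groups, $\CH^r(W)$ is generated by the closures of those of codimension $r$. For such a stratum, $|H|$ divides $r$, so $|H|\leqslant d+1$ and $M^H\supset L$. The function field of the stratum thus contains $L$. Its closure is the birational image of a subvariety of $W_L$, so its class comes from $L$.
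\end{proof}

\begin{prop}\label{transfer}
For $\beta'\in\rK_1(X_M)$ and $1\leqslant r\leqslant d+1$, the class $\lambda_r(\pi_*\beta')$ comes from $L$.
\end{prop}

\begin{proof}
Write $\beta'=[B,g]$ with $B$ a free $A\otimes_kM$-module. Then $\pi_*\beta'=[\pi_*B,\pi_*g]$, the $A$-module $\pi_*B$ is free, and $(\pi_*B)_{\pi_*g}=\pi_*(B_g)$. Hence
\[
c_r(\pi_*(B_g))=\varepsilon\,\lambda_r(\pi_*\beta').
\]
The bundle $B_g$ on the affine scheme $(X\times C)_M$ is the pull-back of the tautological quotient bundle $U$ along an $M$-morphism to some $\Gr_M$. This morphism corresponds to a $k$-morphism $\varphi:X\times C\to W=\mathrm R_{M/k}(\Gr_M)$. Let $q:W_M\to\Gr_M$ be the counit. By base change along the finite flat morphism $\pi$, we have $\pi_*(B_g)\cong\varphi^*(\pi_*q^*U)$. Therefore
\[
\varepsilon\,\lambda_r(\pi_*\beta')=\varphi^*c_r(\pi_*q^*U).
\]
The right-hand side comes from $L$ by Lemma \ref{weil}. Since \eqref{split} is compatible with transfers, so does $\lambda_r(\pi_*\beta')$.
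\end{proof}

\begin{theorem}\label{nonreal}
Let $X$ be as above, let $P=\bigoplus_{i=1}^d\cO(n_i)$, and let $Q_a$ be the modules \eqref{Qa}. If $Q_a\cong Q_b$, then
\[
b/a\in N_{L/k}(L^\times)\cdot(k^\times)^{\nu(P)} .
\]
In particular, suppose that $L/k$ is cyclic of prime degree $p\leqslant d$ and that $P=P_d$. Then elements of distinct classes in $k^\times/N_{L/k}(L^\times)$ give non-isomorphic modules, all stably isomorphic to $P_d$.
\end{theorem}

\begin{proof}
Put $E=P\oplus A$, and identify $\rH^{2d+1,d+1}(X)$ with $k^\times/N_Y$ by Proposition \ref{top}. By \eqref{linear}, $\Delta_E([\cO(j),c])$ is the class of a $\nu(P)$-th power for all $j\in\bZ$ and $c\in k^\times$. By Proposition \ref{transfer} and the projection formula, $\Delta_E(\pi_*\beta')$ comes from $L$, so it is the class of a norm from $L$. By Lemma \ref{K1}, these elements generate the image of $\Delta_E$. The first assertion now follows from Proposition \ref{obstruction} and \eqref{NY}. For the second, note that $p$ divides $\nu(P_d)$ and that $p$-th powers are norms from $L$.
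\end{proof}

\begin{corollary}\label{numberfields}
Over every number field $k$, there is a hypersurface complement $\Spec A\subset\bP^d_k$ on which $A^d$ is cancellative, while infinitely many pairwise non-isomorphic modules are stably isomorphic to $P_d$.
\end{corollary}

\begin{proof}
Let $L/k$ be a cyclic cubic extension. Lemma \ref{deep} applies to it. Infinitely many primes of $k$ are inert in $L$, and at each of them a norm has valuation divisible by $3$. So $k^\times/N_{L/k}(L^\times)$ is infinite. Apply Theorems \ref{freecancel} and \ref{nonreal}.
\end{proof}

\begin{theorem}\label{count}
Let $k$ be a finite extension of $\bQ_\ell$, and let $d\geqslant 3$ be odd. There is a hypersurface complement $X\subset\bP^d_k$ such that, for every $P=\bigoplus_{i=1}^d\cO(n_i)$, there are exactly $\nu(P)$ isomorphism classes of modules stably isomorphic to $P$.
\end{theorem}

\begin{proof}
Let $L$ and $M$ be the unramified extensions of degrees $d!$ and $d!\,(d+1)!$. The group $\Gal(M/k)$ is cyclic, and $\Gal(M/L)$ is its subgroup of order $(d+1)!$. So $M$ is deep over $L$, and we take the associated $X$. Let $\varpi$ be a uniformizer of $k$.

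As $\nu(P)$ divides $d!$, every element of $N_{L/k}(L^\times)\cdot(k^\times)^{\nu(P)}$ has valuation divisible by $\nu(P)$. By Theorem \ref{nonreal}, the modules $Q_{\varpi^i}$ with $0\leqslant i<\nu(P)$ are pairwise non-isomorphic.

Units are norms from $M$, so by \eqref{NY} the group $k^\times/N_Y$ is cyclic, generated by $\varpi$. By \eqref{linear}, the cokernel of $\Delta_{P\oplus A}$ is killed by every $\chi_P(j)$, so its order is at most $\nu(P)$. Theorem \ref{du}(1) now gives the upper bound.
\end{proof}

\section{Application to formally real fields}\label{real}

A real closed field has no deep extension, so a different choice of $Y$ is needed. The following lemma is proved by the specialization argument of Terasoma \cite{Ter}, with an additional condition at the real place.

\begin{lemma}\label{terasoma}
There is a smooth hypersurface $Y\subset\bP^d_{\bQ}$ with no real points, such that every algebraic class in $\rH^*(Y(\bC);\bQ)$ is a polynomial in $h$.
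\end{lemma}

\begin{proof}
By the Lefschetz hyperplane theorem and Poincar\'e duality, only the primitive classes of degree $d-1$ are at issue. If $d$ is even, this degree is odd, and we may take the quadric $\sum x_i^2=0$.

Let $d$ be odd. Let $\mathcal U$ be the $\bQ$-variety of non-singular forms of degree $2d$ in $d+1$ variables; it is open in an affine space. The primitive $\ell$-adic cohomology of degree $d-1$ of the fibres is a representation $V$ of the arithmetic fundamental group of $\mathcal U$. Its image $\Pi$ is a compact $\ell$-adic Lie group. The representation is irreducible, because the geometric monodromy already acts irreducibly \cite[Corollaire 5.5]{Del}.

By \cite[\S 10.6]{SerMW}, for all $u\in\mathcal U(\bQ)$ outside a thin set, the absolute Galois group of $\bQ$ acts on the fibre at $u$ through the whole of $\Pi$. The complement of a thin set is dense in $\mathcal U(\bR)$, by \cite[Theorem 3.5.3]{SerTG} and weak approximation. The positive definite forms are a non-empty open subset of $\mathcal U(\bR)$, so we can choose such a $u$ to be positive definite. Let $Y$ be the corresponding hypersurface.

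Algebraic classes over $\bC$ and over $\overline{\bQ}$ span the same space. The subspace of $V$ spanned by the primitive algebraic classes is stable under the Galois group, so it is $0$ or $V$. It is not $V$: since $2d\geqslant d+1$, the hypersurface $Y$ carries a non-zero holomorphic form of degree $d-1$, whereas algebraic classes have Hodge type $(\frac{d-1}2,\frac{d-1}2)$.
\end{proof}

Fix such a $Y$, and let $X\subset\bP^d_{\bQ}$ be its complement. Then $X(\bR)=\RP^d$. Let $P=\bigoplus_{i=1}^d\cO(n_i)$ with $\nu(P)$ even, and let $E=P\oplus\cO$. Let $g$ be an automorphism of $E$ over $X_\bR$. Restricting $E_g$ to $X(\bR)\times[0,1]/(0\sim 1)$ gives a real topological bundle $E_g^{\mathrm{top}}$ of rank $d+1$ on $\RP^d\times S^1$.

\begin{prop}\label{sw}
The Stiefel--Whitney class $w_{d+1}(E_g^{\mathrm{top}})$ is zero.
\end{prop}

\begin{proof}
We first show that the class $\lambda_r([E,g])$ has zero image in $\rH^{2r-1}(X(\bC);\bQ)$ for every $r$. Consider the Gysin sequence
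\[
0=\rH^{2r-1}(\bP^d(\bC);\bQ)\to\rH^{2r-1}(X(\bC);\bQ)\xrightarrow{\ \mathrm{res}\ }\rH^{2r-2}(Y(\bC);\bQ)\xrightarrow{\ i_*\ }\rH^{2r}(\bP^d(\bC);\bQ).
\]
It is compatible with the Gysin sequence in motivic cohomology. So the residue of our class lies in the image of $\CH^{r-1}(Y_\bC)$, and it is a multiple of $h^{r-1}$ by the choice of $Y$. The map $i_*$ is injective on such multiples. Hence the residue vanishes, and so does the class.

Let $\gamma\in\mathrm{KO}^{-1}(\RP^d)=\mathrm{KO}(\RP^d\times S^1,\RP^d)$ be the difference between $E_g^{\mathrm{top}}$ and the pull-back of $E^{\mathrm{top}}$. The complexification of $E_g^{\mathrm{top}}$ is the restriction of the complex bundle which $E_g$ defines on $X(\bC)\times S^1$. By the first paragraph, this bundle has the same rational Chern classes as the pull-back of $E$. So the complexification of $\gamma$ has zero Chern character. The complex K-group $\rK^{-1}(\RP^d)$ is $\bZ$ for odd $d$ and $0$ for even $d$ \cite[\S 2.7]{AtK}. Thus the complexification of $\gamma$ is zero.

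Now use Bott's exact sequence \cite[\S 3]{AtR}
\[
\mathrm{KO}^0(\RP^d)\xrightarrow{\ \eta\ }\mathrm{KO}^{-1}(\RP^d)\to\rK^{-1}(\RP^d),
\]
in which $\eta=\mu-1$ for the M\"obius bundle $\mu$ on $S^1$. The group $\mathrm{KO}^0(\RP^d)$ is generated by $1$ and the tautological line bundle $\xi$ \cite{Ada}. Therefore
\[
\gamma=i(\mu-1)+j(\mu-1)\xi
\]
for some integers $i,j$. Put $x=w_1(\xi)$ and $y=w_1(\mu)$. Since $y^2=0$, we get
\[
w(E_g^{\mathrm{top}})=\prod_{s=1}^d(1+n_sx)\cdot\Bigl(1+iy+\frac{jy}{1+x}\Bigr).
\]
The component of degree $d+1$ is $\bigl(i\chi_P(0)+j\chi_P(1)\bigr)x^dy$. It vanishes because $\nu(P)$ is even.
\end{proof}

\begin{theorem}\label{realthm}
Let $k$ be a formally real field, and let $X$ and $P$ be as above. Then $P$ is not cancellative on $X_k$. In particular, $P_d$ is not cancellative on $X_k$.
\end{theorem}

\begin{proof}
Construct the elements $s_1,s_{-1}$ and the module $Q_{-1}$ of \eqref{Qa} over $\bQ$. Suppose that $Q_{-1}\cong P$ over $\bR$. Then $gs_1=s_{-1}$ for some automorphism $g$ of $E$ over $X_\bR$, and $(1-t)s_1+ts_{-1}$ defines a section of $E_g^{\mathrm{top}}$. By \eqref{zero}, this section has a single zero, at $(z,1/2)$, and the zero is transversal. So $w_{d+1}(E_g^{\mathrm{top}})\neq 0$, contradicting Proposition \ref{sw}.

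Now suppose that $Q_{-1}\cong P$ over $k$, and hence over a real closure $R$ of $k$. Both modules are images of idempotent matrices defined over $\bQ$. An isomorphism and its inverse are given by two matrices with entries in $V\otimes_\bQ R$, for some finite-dimensional subspace $V\subset\Gamma(X,\cO)$. Their coordinates solve a finite system of polynomial equations with rational coefficients. By Tarski's transfer principle, this system also has a solution in $\bR$, which we have just excluded.
\end{proof}

\begin{remark}
For even $d\geqslant 4$ this gives a completely explicit example. Let $A$ be the even part of $\bR[x_0,\dots,x_d]/(\sum x_i^2-1)$, and let $\Lambda$ be the odd part. Then $\Spec A$ is the complement of the quadric $\sum x_i^2=0$, and $\cO(1)\cong\cO(-1)\cong\Lambda$ on it. The polynomial $t^{d-2}(t^2-1)$ takes only even values. So $A^d$ is cancellative, and $\Lambda\oplus\Lambda\oplus A^{d-2}$ has trivial determinant and is not cancellative.
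\end{remark}

\section{Application to Bhatwadekar's question}\label{final}

\begin{theorem}\label{main}
Let $d\geqslant 3$, and let $k$ be a perfect field with $\cd_p(k)\geqslant 2$ for some prime $p\leqslant d$. There are a finite extension $k'/k$ and a hypersurface complement $\Spec A\subset\bP^d_{k'}$ such that $A^d$ is cancellative and the module $P_d$ of \eqref{Pd} is not. The ring $A$ is a smooth affine $k$-algebra of dimension $d$, and $P_d$ has rank $d$ and trivial determinant.
\end{theorem}

\begin{proof}
The field $k$ is infinite, so $A^d$ is cancellative for every choice of $k'$ and of the hypersurface, by Theorem \ref{freecancel}. If $k$ is formally real, take $k'=k$ and apply Theorem \ref{realthm}.

Suppose that $k$ is not formally real. A field of characteristic $p$ has $\cd_p\leqslant 1$, so $p\neq\operatorname{char}k$. The fixed field of a Sylow $p$-subgroup of the absolute Galois group contains $\mu_p$, and its second cohomology with coefficients in $\bZ/p$ is non-zero. Hence there is a finite extension $k'/k$ containing $\mu_p$ with $\rH^2_{\text{\'et}}(k';\mu_p^{\otimes 2})\neq 0$. By the Merkurjev--Suslin theorem \cite{MS}, this group contains a non-zero symbol $(a,b)$. Then $L=k'(\sqrt[p]{b})$ is cyclic of degree $p$ over $k'$, and $a$ is not a norm from $L$.

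The field $k'$ is not formally real, so Lemma \ref{deep} provides an extension which is deep over $L$. On the associated hypersurface complement, Theorem \ref{nonreal} shows that $Q_a$ is stably isomorphic, but not isomorphic, to $Q_1\cong P_d$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $d\geqslant 3$, and let $k$ be a perfect field with $\operatorname{char}k\neq 2$. The following are equivalent.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item We have $\cd_p(k)\leqslant 1$ for every prime $p\leqslant d$.
\item Over every smooth affine $k$-algebra $A$ of dimension $d$, all projective modules of rank $d$ with trivial determinant are cancellative.
\item The conclusion of \emph{(2)} holds for those $A$ for which $A^d$ is cancellative.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{main}. That (1) implies (2) is essentially known; we recall the argument. Put $X=\Spec A$. By Theorem \ref{du}(2), it suffices to show that $\rH^d(X;\KM_{d+1})$ is $p$-divisible for each prime $p\leqslant d$. This group is generated by the images of the groups $\kappa(y)^\times$, for closed points $y\in X$.

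If $p=\operatorname{char}k$, these groups are $p$-divisible because $\kappa(y)$ is perfect. Otherwise, choose a closed curve in $X$ which passes through $y$ and is smooth there, and let $D$ be its normalization. The map from $\kappa(y)^\times$ factors through $\rH^1(D;\KM_2)=\mathrm{SK}_1(D)$. Suslin \cite{Sus82} proved that $\mathrm{SK}_1(D)/p$ embeds in $\rH^3_{\text{\'et}}(D;\mu_p^{\otimes 2})$. The latter group is zero, since $D$ is an affine curve and $\cd_p(k)\leqslant 1$.
\end{proof}

\end{document}
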